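\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{conj}[lem]{Conjecture}
\newtheorem{cla}{Claim}

\title{Separators of edges and minimal $k$-extendable\\ claw-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected graph with a perfect matching and at least $2k+2$ vertices is {\em $k$-extendable} if each matching with $k$ edges is part of a perfect matching. It is {\em minimal} if this property is lost whenever an edge is deleted. Guo, Lu and Zhang conjectured that a minimal $k$-extendable claw-free graph has minimum degree $2k$ or $2k+1$. We prove this conjecture for every $k$. For $k\ge2$ we prove more: every subgraph of such a graph has a vertex of degree at most $2k+1$.

We also show that a minimal $k$-extendable graph with no induced $K_{1,r}$, where $r\ge 3$, has minimum degree at most $2k+10r-16$. The coefficient of $k$ is best possible.
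\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. Terms not defined here can be found in \cite{BM}. Let $G$ be a graph. For $X\subseteq V(G)$, we write $N_G(X)$ for the set of vertices outside $X$ that have a neighbor in $X$. For a vertex $u$, let $N_G(u)=N_G(\{u\})$, $N_G[u]=N_G(u)\cup\{u\}$ and $d_G(u)=|N_G(u)|$. The subscript is dropped when the graph is clear. The minimum degree of $G$ is $\delta(G)$. We say that $G$ is {\em $K_{1,r}$-free} if it has no induced subgraph isomorphic to $K_{1,r}$. An induced $K_{1,3}$ is a {\em claw}, and a $K_{1,3}$-free graph is {\em claw-free}.

Let $k$ be a positive integer. Following Plummer \cite{P80}, we call a connected graph $G$ with at least $2k+2$ vertices {\em $k$-extendable} if $G$ has a perfect matching and every matching of size $k$ is contained in one. A $k$-extendable graph $G$ is {\em minimal} if there is no edge $e$ for which $G-e$ is $k$-extendable. The study of these graphs was begun by Ananchuen and Caccetta \cite{AC}.

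Lou \cite{Lou} proved that a minimal $k$-extendable bipartite graph has minimum degree $k+1$. For graphs that need not be bipartite, He, Lu and Xue settled the case $k=1$.

\begin{thm}[\cite{HLX}]\label{thm:k1}
Every minimal $1$-extendable graph has minimum degree $2$ or $3$.
\end{thm}

For larger $k$, Lou and Yu \cite{LY} conjectured that a minimal $k$-extendable graph of order $n\le4k$ has minimum degree $k+1$, $2k$ or $2k+1$. Gan and Huang \cite{GH} verified this for $k\in\{2,3\}$, and Chen \cite{Chen} proved it for all $k$. For $n\ge4k+2$, Chen showed that the minimum degree is at most $\max\{2k+1,\,n/2+k-4\}$, and asked whether it can ever exceed $2k+1$. It cannot if the graph is $2k$-factor-critical, that is, if deleting any $2k$ vertices leaves a graph with a perfect matching. This follows from the recent solution \cite{FS1,FS2} of a problem of Favaron and Shi (see Lemma 2.9 in \cite{Chen}).

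For claw-free graphs, Plummer obtained the following lower bound.

\begin{thm}[\cite{P94}]\label{thm:lower}
Every $k$-extendable claw-free graph has minimum degree at least $2k$.
\end{thm}

Guo, Lu and Zhang \cite{GLZ} proved that a minimal $2$-extendable claw-free graph has minimum degree $4$ or $5$. They also reported the corresponding result for $k=3$, and made the following conjecture.

\begin{conj}[Conjecture 3.8 in \cite{GLZ}]\label{conj}
If $G$ is a minimal $k$-extendable claw-free graph, then $\delta(G)\in\{2k,2k+1\}$.
\end{conj}

We prove the conjecture in a stronger form.

\begin{thm}\label{thm:main}
Conjecture \ref{conj} is true for every $k\ge1$. Moreover, if $k\ge2$ and $G$ is a minimal $k$-extendable claw-free graph of order $n$, then every nonempty subgraph $H$ of $G$ satisfies $\delta(H)\le2k+1$, and $G$ has at most $(2k+1)(n-k-1)$ edges.
\end{thm}

Both values of the minimum degree occur for every $k$, as we show at the end of Section 3. When a larger star is excluded, we obtain the bound $2k+1$ up to an additive term that depends on neither $k$ nor the order.

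\begin{thm}\label{thm:star}
Let $r\ge3$, and let $G$ be a minimal $k$-extendable $K_{1,r}$-free graph. Then $\delta(G)\le2k+10r-16$. If $k\ge2r-3$, then $\delta(G)\le2k+4r-4$.
\end{thm}

We do not settle Chen's question for arbitrary graphs. Theorem \ref{thm:star} shows that a minimal $k$-extendable graph whose minimum degree is far above $2k$ must contain a large induced star.

Section 2 collects the tools we need on matchings and on connectivity. Claw-free graphs are treated in Section 3, where Theorem \ref{thm:main} is proved. Section 4 contains the proof of Theorem \ref{thm:star}.

\section{Preliminaries}

A component is {\em odd} if its order is odd, and $o(G)$ is the number of odd components of $G$. We identify a component with its vertex set. We use the following two classical results.

\begin{thm}[\cite{Tutte}]\label{thm:Tutte}
A graph $G$ has a perfect matching exactly when no set $S\subseteq V(G)$ satisfies $o(G-S)>|S|$.
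\end{thm}

\begin{thm}[\cite{P80}]\label{thm:Plummer}
Let $G$ be a $k$-extendable graph. Then $G$ is $(k+1)$-connected, and every matching of $G$ with at most $k$ edges is contained in a perfect matching.
\end{thm}

\subsection{Odd components in $k$-extendable graphs}

\begin{lem}\label{lem:cover}
Let $G$ be a $k$-extendable graph, and let $O\subseteq V(G)$ have odd size. Then no matching of $G-O$ with at most $k$ edges covers $N(O)$.
\end{lem}
\begin{proof}
By Theorem \ref{thm:Plummer}, such a matching would be contained in a perfect matching of $G$. That perfect matching would have no edge leaving $O$, which is impossible as $|O|$ is odd.
\end{proof}

The next lemma is a standard consequence of Tutte's theorem (see \cite{AC,Chen}). We include the proof in order to fix the form in which it is used.

\begin{lem}\label{lem:Tset}
Let $G$ be a $k$-extendable graph, and let $e=uv$ be an edge such that $G-e$ is not $k$-extendable. Then there are a matching $M$ of size $k$, an integer $s\ge0$ and a set $S$ with $V(M)\subseteq S\subseteq V(G)\setminus\{u,v\}$ such that the following statements hold.

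{\rm 1)} $|S|=2k+s$.

{\rm 2)} $G-e-S$ has exactly $s+2$ odd components $C_u,C_v,O_1,\ldots,O_s$, where $u\in C_u$ and $v\in C_v$.

{\rm 3)} Every vertex of $S\setminus V(M)$ can be assigned a component $O_i$ in which it has a neighbor, so that distinct vertices are assigned distinct components.
\end{lem}
\begin{proof}
By Theorem \ref{thm:Plummer}, $G-e$ is connected. It has a matching of size $k$, since a perfect matching of $G$ has at least $k+1$ edges. As $G-e$ is not $k$-extendable, it has a matching $M$ of size $k$ such that $G-e-V(M)$ has no perfect matching. By Theorem \ref{thm:Tutte} and parity, there is a set $S\supseteq V(M)$ such that $o(G-e-S)\ge s+2$, where $s=|S|-2k$.

On the other hand, $G-V(M)$ has a perfect matching $F$, and so $o(G-S)\le s$. Adding an edge lowers the number of odd components only when the edge joins two of them, and then it lowers this number by two. This gives 1) and 2). Finally, each $O_i$ is an odd component of $G-S$, so some edge of $F$ joins $O_i$ to $S\setminus V(M)$. Since $|S\setminus V(M)|=s$, these edges give the assignment in 3).
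\end{proof}

\subsection{Separators of edges}

Let $e=uv$ be an edge of a graph $H$. A {\em separator of $e$} is a set $X\subseteq V(H)\setminus\{u,v\}$ such that $u$ and $v$ lie in different components of $H-e-X$. Let $\sigma_H(e)$ be the least size of a separator of $e$. If $H$ is a subgraph of $G$, then $\sigma_H(e)\le\sigma_G(e)$. Two vertices $u$ and $v$ are {\em twins} in $H$ if $N_H[u]=N_H[v]$.

Mader \cite{Mader} proved that a graph $H$ with $\delta(H)\ge1$ has an edge $e$ with $\sigma_H(e)\ge\delta(H)-1$. We need such an edge whose ends are not twins. We find it by means of the maximum adjacency orderings of Nagamochi and Ibaraki \cite{NI}.

For an ordering $v_1,\ldots,v_n$ of $V(H)$ and $0\le l\le n$, let $V_l=\{v_1,\ldots,v_l\}$ and $d_l(x)=|N_H(x)\cap V_l|$. The ordering is a {\em maximum adjacency ordering} if $d_l(v_{l+1})\ge d_l(x)$ for all $l<n$ and all $x\notin V_l$. Such an ordering can be built greedily in any graph. The following property is known (see \cite{FIN,NI}), and we give a short proof for completeness.

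\begin{lem}\label{lem:MA}
Let $v_1,\ldots,v_n$ be a maximum adjacency ordering of $H$, let $e=v_iv_j$ be an edge with $i<j$, and let $X$ be a separator of $e$. Then $|X\cap V_i|\ge d_i(v_j)-1$.
\end{lem}
\begin{proof}
Let $P$ be the component of $H-e-X$ that contains $v_i$, and let $P'=V(H)\setminus(X\cup P)$. Call $P$ and $P'$ the two {\em sides}. The only edge between them is $e$. Say that a side is {\em low at time $l$} if each of its vertices $x\notin V_l$ satisfies $d_l(x)\le|X\cap V_l|$.

We first observe the following.
\begin{quote}
$(*)$ If some side is low at time $l$ and $v_{l+1}\notin X$, then the side not containing $v_{l+1}$ is low at time $l$.
\end{quote}
Indeed, if the side containing $v_{l+1}$ is low, then $d_l(x)\le d_l(v_{l+1})\le|X\cap V_l|$ for every $x\notin V_l$, and so both sides are low.

We now show by induction that some side is low at time $l$, for each $l\le i-1$. Both sides are low at time $0$. Assume that some side is low at time $l$, where $l+1<i$. If $v_{l+1}\in X$, then this side is low at time $l+1$, because $|X\cap V_{l+1}|=|X\cap V_l|+1$. If $v_{l+1}\notin X$, then by $(*)$ the side not containing $v_{l+1}$ is low at time $l$. It contains no neighbor of $v_{l+1}$, as $v_{l+1}$ is not an end of $e$. Hence it is low at time $l+1$.

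Since $v_i\in P$, it follows from $(*)$ that $P'$ is low at time $i-1$. As $v_j\in P'$, we get $d_i(v_j)-1=d_{i-1}(v_j)\le|X\cap V_{i-1}|\le|X\cap V_i|$.
\end{proof}

\begin{lem}\label{lem:pendant}
Let $H$ be a graph with $\delta(H)\ge1$. Then $H$ has an edge $e$ with $\sigma_H(e)\ge\delta(H)-1$. If $H$ is connected and not complete, then $e$ can be chosen so that its ends are not twins in $H$.
\end{lem}
\begin{proof}
Take a maximum adjacency ordering $v_1,\ldots,v_n$ of $H$, and let $x=v_n$. For the first assertion, let $v_i$ be the last neighbor of $x$ in the ordering. Then $d_i(x)=d_H(x)$, and Lemma \ref{lem:MA} gives $\sigma_H(v_ix)\ge d_H(x)-1$.

Now assume that $H$ is connected and not complete. Some neighbor of $x$ is not a twin of $x$, for otherwise $N_H[x]$ would induce a complete component of $H$. Let $v_i$ be the last such neighbor, and let $X$ be a separator of $v_ix$. Every neighbor of $x$ outside $V_i$ is a twin of $x$. It is therefore adjacent to $v_i$ as well as to $x$, and so it belongs to $X$. Thus $|X\setminus V_i|\ge d_H(x)-d_i(x)$. By Lemma \ref{lem:MA}, $|X\cap V_i|\ge d_i(x)-1$. Adding the two inequalities gives $|X|\ge d_H(x)-1$.
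\end{proof}

\section{Minimal $k$-extendable claw-free graphs}

The main step towards Theorem \ref{thm:main} is the following lemma. It says that an edge needed for $k$-extendability has a separator of size at most $2k$, unless it joins twins of degree $2k+2$.

\begin{lem}\label{lem:key}
Let $k\ge2$, let $G$ be a $k$-extendable claw-free graph, and let $e=uv$ be an edge such that $G-e$ is not $k$-extendable. If $\sigma_G(e)\ge2k+1$, then $u$ and $v$ are twins in $G$, and $d_G(u)=d_G(v)=2k+2$.
\end{lem}
\begin{proof}
Take $S$, $s$ and $C_u,C_v,O_1,\ldots,O_s$ as in Lemma \ref{lem:Tset}. Let
\[
A=N(C_u)\cap S,\qquad B=N(C_v)\cap S,\qquad q=|S\setminus(A\cup B)|.
\]
Each of $A$ and $B$ is a separator of $e$, so $|A|\ge2k+1$ and $|B|\ge2k+1$. As $|S|=2k+s$, we have $s\ge1$ and $q\le s-1$.

For $1\le i\le s$, let $T_i=N(O_i)$. Then $T_i\subseteq S$. Since $T_i$ separates $O_i$ from $u$, Theorem \ref{thm:Plummer} gives $|T_i|\ge k+1$. Let
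\[
Y=(A\cup B)\cap(T_1\cup\cdots\cup T_s).
\]
Note that $C_u\cup C_v,O_1,\ldots,O_s$ are distinct components of $G-S$. As $G$ is claw-free, no vertex has neighbors in three of them. So a vertex of $A\cup B$ lies in at most one of the sets $T_i$, and any other vertex of $S$ lies in at most two. Hence
\begin{equation}\label{eq:count}
s(k+1)\le\sum_{i=1}^s|T_i|\le|Y|+2q .
\end{equation}
Since $|A\cup B|=2k+s-q$, it follows that
\begin{equation}\label{eq:rest}
|(A\cup B)\setminus Y|\le q-(s-2)k .
\end{equation}

\begin{cla}\label{cla:1}
If $z\in Y\cap A\cap B$, then $N(z)\cap C_u=\{u\}$ and $N(z)\cap C_v=\{v\}$.
\end{cla}
\begin{proof}
The vertex $z$ has neighbors in $C_u$, in $C_v$ and in some $O_i$. Take any $a\in N(z)\cap C_u$, $b\in N(z)\cap C_v$ and $c\in N(z)\cap O_i$. Neither $a$ nor $b$ is adjacent to $c$. As $G$ is claw-free, $a$ is adjacent to $b$. The only edge between $C_u$ and $C_v$ is $e$, so $a=u$ and $b=v$.
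\end{proof}

\begin{cla}\label{cla:2}
If $|A\setminus(Y\cap B)|\le k-1$, then $C_u=\{u\}$. Likewise, if $|B\setminus(Y\cap A)|\le k-1$, then $C_v=\{v\}$.
\end{cla}
\begin{proof}
Suppose that $C_u\ne\{u\}$. By Claim \ref{cla:1},
\[
N(C_u\setminus\{u\})\subseteq\{u\}\cup\bigl(A\setminus(Y\cap B)\bigr).
\]
The set on the right separates $C_u\setminus\{u\}$ from $v$, so it has at least $k+1$ vertices by Theorem \ref{thm:Plummer}. This proves the first statement, and the second is symmetric.
\end{proof}

\begin{cla}\label{cla:3}
$q=s-1$.
\end{cla}
\begin{proof}
Suppose, to the contrary, that $q\le s-2$. Then $s\ge2$, and (\ref{eq:rest}) gives
\[
0\le q-(s-2)k\le(s-2)(1-k).
\]
As $k\ge2$, we have $s=2$ and $q=0$. Now $|S|=2k+2$ and equality holds throughout (\ref{eq:count}). So $Y=S$, and $T_1$ and $T_2$ partition $S$ into two sets of size $k+1$.

Each of $A$ and $B$ misses at most one vertex of $S$. In particular, $|A\setminus(Y\cap B)|\le1$, and Claim \ref{cla:2} gives $C_u=\{u\}$. Moreover, $A$ contains $T_1$ or $T_2$, say $T_1$. Then $T_1\subseteq N(u)$ and $|T_1|\ge3$. As $G$ is claw-free, some edge $ab$ has both ends in $T_1$.

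Let $D=V(G)\setminus(O_1\cup T_1)$. Since $T_2\subseteq D$, we have $|D|\ge k+1$. We show that $T_1$ can be matched into $D$. If not, then by Hall's theorem there is a set $T'\subseteq T_1$ with $|N(T')\cap D|<|T'|$. The set $(T_1\setminus T')\cup(N(T')\cap D)$ has at most $k$ vertices, and it separates $O_1$ from the nonempty set $D\setminus N(T')$. This contradicts Theorem \ref{thm:Plummer}.

Take a matching of $T_1$ into $D$, and replace its edges at $a$ and $b$ by the edge $ab$. The result is a matching of $G-O_1$ of size $k$ that covers $T_1$. This contradicts Lemma \ref{lem:cover}.
\end{proof}

By Claim \ref{cla:3}, $|A\cup B|=2k+1$, and so $A=B$. It remains to prove that $C_u=\{u\}$ and $C_v=\{v\}$, for then $N[u]=N[v]=A\cup\{u,v\}$. By symmetry, it is enough to consider $C_u$.

If $s\ge2$, then (\ref{eq:rest}) gives
\[
|A\setminus Y|\le s-1-(s-2)k=1-(s-2)(k-1)\le1\le k-1,
\]
and $C_u=\{u\}$ by Claim \ref{cla:2}.

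Now assume that $s=1$. Then $A=B=S$ and $Y=T_1$. Suppose that $C_u\ne\{u\}$, and let $u'$ be a neighbor of $u$ in $C_u$. By Claim \ref{cla:1}, every vertex of $T_1$ is adjacent to $u$ but not to $u'$. As there is no claw with center $u$, the set $T_1\cup\{u\}$ is a clique. By Claim \ref{cla:2}, $|S\setminus T_1|\ge k$, and so $|T_1|\le k+1\le2k$. Hence this clique contains a matching with at most $k$ edges that covers $T_1$. This contradicts Lemma \ref{lem:cover}, and the lemma follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
For $k=1$, Conjecture \ref{conj} follows from Theorem \ref{thm:k1}. Let $k\ge2$, and let $G$ be a minimal $k$-extendable claw-free graph of order $n$. Suppose that $G$ has a subgraph $H$ with $\delta(H)\ge2k+2$. We may assume that $H$ is connected and induced.

If $H$ is not complete, then by Lemma \ref{lem:pendant} it has an edge $e=uv$ such that $\sigma_G(e)\ge\sigma_H(e)\ge2k+1$ and $u$ and $v$ are not twins in $H$. As $G$ is minimal, Lemma \ref{lem:key} shows that $u$ and $v$ are twins in $G$. Then they are twins in the induced subgraph $H$, a contradiction.

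So $H$ is a complete graph with at least $2k+3$ vertices, and every edge $e$ of $H$ satisfies $\sigma_G(e)\ge2k+1$. By Lemma \ref{lem:key}, every vertex of $H$ has degree $2k+2$ in $G$. As $G$ is connected, $G=H=K_{2k+3}$. This is impossible, since $G$ has a perfect matching.

Thus every nonempty subgraph of $G$ has minimum degree at most $2k+1$. Together with Theorem \ref{thm:lower}, this gives $\delta(G)\in\{2k,2k+1\}$. To bound the number of edges, repeatedly delete a vertex of degree at most $2k+1$ until $2k+2$ vertices remain. We obtain
\[
|E(G)|\le(2k+1)(n-2k-2)+\binom{2k+2}{2}=(2k+1)(n-k-1).
\]
\hfill$\square$

\medskip
Both values in Conjecture \ref{conj} occur for every $k$. The complete graph $K_{2k+2}$ is claw-free and $k$-extendable. It is minimal, because any perfect matching of the $2k$ vertices not incident with an edge $e$ extends only through $e$. Its minimum degree is $2k+1$, and it attains the bound on the number of edges in Theorem \ref{thm:main}.

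For the value $2k$, let $G$ consist of two disjoint copies of $K_{2k}$ joined by a perfect matching, whose edges we call {\em rungs}. This graph is claw-free and $2k$-regular. Let $M$ be a matching of size $k$ that contains $j$ rungs. In each clique, the number of vertices not covered by $M$ has the parity of $j$. If $j$ is odd, then $M$ meets at most $2k-j<2k$ rungs, so we can add a rung to it. In either case $M$ extends to a perfect matching, and so $G$ is $k$-extendable. For each edge $xy$, the set $N(x)\setminus\{y\}$ is covered by a matching of size $k$ in $G-\{x,y\}$. To obtain it, take $k-1$ edges in the clique of $x$, together with a rung if $xy$ is a rung, and with an edge of the other clique otherwise. This matching does not extend in $G-xy$, so $G$ is minimal.

\section{Proof of Theorem \ref{thm:star}}

Let $G$ be a minimal $k$-extendable $K_{1,r}$-free graph, where $r\ge3$, and let
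\[
\theta=\max\{k+1,\,2r-2\}.
\]
Call a nonempty set $C\subseteq V(G)$ a {\em fragment} if $|N(C)|<\theta$ and $C\cup N(C)\ne V(G)$. If $G$ has a fragment, let $C$ be one that is minimal under inclusion. Otherwise, let $C=V(G)$. Put $T=N(C)$ and $t=|T|$. If $k\ge2r-3$, then $\theta=k+1$ and $G$ has no fragment by Theorem \ref{thm:Plummer}, so $C=V(G)$ and $t=0$. In every case, $t\le2r-3$.

We may assume that $\delta(G)>t$, as otherwise both bounds hold. Then $\delta(G[C])\ge\delta(G)-t\ge1$. By Lemma \ref{lem:pendant}, $G[C]$ has an edge $e=uv$ with $\sigma_{G[C]}(e)\ge\delta(G)-t-1$. For this edge, take $M$, $S$, $s$ and $O_1,\ldots,O_s$ as in Lemma \ref{lem:Tset}. Let $a=|S\cap C|$ and $b=|S\cap T|$. Since $S\cap C$ is a separator of $e$ in $G[C]$, we have
\begin{equation}\label{eq:delta}
\delta(G)\le a+t+1 .
\end{equation}
Let $j$ be the number of components $O_i$ that are contained in $C$.

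\medskip
\noindent{\bf Claim A.} {\em $a\le2k+(t-b)+j$.}
\begin{proof}
At least $a-2k$ vertices of $S\cap C$ lie outside $V(M)$. By 3) of Lemma \ref{lem:Tset}, they have neighbors in distinct components $O_i$, and each of these components meets $C\cup T$. At most $t-b$ of the components $O_i$ meet $T$. A component that meets $C$ but not $T$ is contained in $C$, because it is connected. Hence $a-2k\le(t-b)+j$.
\end{proof}

\noindent{\bf Claim B.} {\em $j\theta\le(r-1)(a+b)$.}
\begin{proof}
Let $O_i\subseteq C$. The vertex $u$ lies in $C$ but not in $O_i\cup N(O_i)$. By the choice of $C$, the set $O_i$ is not a fragment, and so $|N(O_i)|\ge\theta$. Moreover, $N(O_i)$ is contained in $S\cap(C\cup T)$, which has $a+b$ vertices. As $G$ is $K_{1,r}$-free, each of these vertices has neighbors in at most $r-1$ of the components $O_i$. The claim follows by double counting.
\end{proof}

Since $\theta\ge2(r-1)$, Claim B gives $j\le(a+b)/2$. Substituting this into Claim A, we obtain
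\begin{equation}\label{eq:a}
a\le4k+2t-b\le4k+2t .
\end{equation}

Assume first that $k\ge2r-3$. Then $t=b=0$ and $\theta=k+1$. By Claim B and (\ref{eq:a}), we have $j(k+1)\le4k(r-1)$, and so $j\le4r-5$. By (\ref{eq:delta}) and Claim A,
\[
\delta(G)\le2k+j+1\le2k+4r-4\le2k+10r-16 .
\]

Now assume that $k\le2r-4$. By (\ref{eq:delta}) and (\ref{eq:a}),
\[
\delta(G)\le4k+3t+1\le2k+2(2r-4)+3(2r-3)+1=2k+10r-16 .
\]
This completes the proof. \hfill$\square$

\medskip
The graph $K_{2k+2}$ shows that the coefficient of $k$ in Theorem \ref{thm:star} cannot be lowered.

\end{document}
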